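\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools,stmaryrd}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\FZ}{\mathsf{FZ}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\nn}{\llbracket n\rrbracket}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Half-spin relations in all degrees]{The refined half-spin identity\\ and half-spin relations in all degrees}
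\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10; 05A10; 05A19}

\begin{abstract}
Garcia-Failde, Kramer, Lewa\'nski and Shadrin used the half-spin relations to translate Faber's intersection number formula into the vanishing of a combinatorial sum, and they conjectured a refinement of this vanishing. We evaluate the refined sum in closed form for arbitrary primary fields, which proves their conjecture. We then pass from the top degree to all degrees, and show that the pushforwards of the half-spin relations to $\M_{g,k}$ span exactly the space of Faber--Zagier relations, for all $g\geq2$ and $k\geq0$.
\end{abstract}

\maketitle

\section{Introduction}

The tautological ring $R^*(\M_{g,k})$ of the moduli space of smooth pointed curves is the subring of its Chow ring generated by the $\psi$- and $\kappa$-classes. To describe it, one has to find the polynomials in these classes that vanish. The central family of such polynomials is due to Faber and Zagier. Their relations on $\M_g$ were proved by Pandharipande and Pixton~\cite{PP}. Pixton~\cite{Pi12} extended them to pointed stable curves, and the extension was proved in cohomology in~\cite{PPZ15} and in Chow in~\cite{Ja17}. We keep the name \emph{Faber--Zagier relations} for the restrictions of Pixton's relations to $\M_{g,k}$.

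This paper concerns a family of relations with much simpler coefficients. Throughout, $g\geq2$. We write $\nn=\{1,\dots,n\}$, $a_{[I]}=\sum_{i\in I}a_i$, and $|a|$ for the sum of all entries of a vector $a$.

\subsection{Half-spin relations}

Pandharipande, Pixton and Zvonkine~\cite{PPZ19} obtained from Witten's $r$-spin class a system of relations that depend polynomially on $r$. Kramer, Labib, Lewa\'nski and Shadrin~\cite{KLLS} noticed that all $\kappa$-classes disappear from them at $r=\frac12$. The result is a relation $\Omega^D_{g,n}(a_1,\dots,a_n)=0$ in each degree $D\geq g$, for all non-negative integers $a_i$, the primary fields, with $|a|=g-1+D$. These are the \emph{half-spin relations}. Their coefficients are built from the values at $u=1$ of the polynomials
\begin{equation}\label{eq:q}
q_m(a;u)\coloneqq\left[\binom{2a}{2m}+u\binom{2a}{2m-1}\right](2m-1)!!,\qquad m\geq0 .
\end{equation}

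\subsection{Faber's formula and the refined identity}

Faber~\cite{Fa} predicted that, for positive $d_i$ with sum $g-2+n$,
\[
\int_{\Mbar_{g,n}}\lambda_g\lambda_{g-1}\prod_{i=1}^n\psi_i^{d_i}
=\frac{|B_{2g}|}{2^{2g-1}(2g)!}\cdot\frac{(2g-3+n)!}{\prod_{i=1}^n(2d_i-1)!!},
\]
where $B_{2g}$ is the Bernoulli number. This fixes all proportionalities in $R^{g-2}(\M_g)$. The formula has been proved using Virasoro constraints~\cite{GP,Gi}, $n$-point functions~\cite{LX}, double ramification cycles~\cite{BS}, the Faber--Zagier relations~\cite{Pi13,PPZ19}, and the Gromov--Witten theory of an elliptic curve~\cite{BSS}.

Garcia-Failde, Kramer, Lewa\'nski and Shadrin~\cite{GKLS} approached it through the half-spin relations. For $n\geq2$, put
\begin{equation}\label{eq:P}
P(a;u)\coloneqq\sum_{l=1}^n\frac{(-1)^l(2g-3+l)!}{l!}
\sum_{\substack{I_1\sqcup\dots\sqcup I_l=\nn\\ I_j\neq\varnothing}}\;
\sum_{\substack{d_1,\dots,d_l\geq0\\ d_1+\dots+d_l=g-2+n}}\;
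\prod_{j=1}^l\frac{q_{d_j}(a_{[I_j]};u)}{(2d_j+1-2|I_j|)!!},
\end{equation}
where the rule $(m+2)!!=(m+2)\,m!!$ defines the double factorials of negative odd numbers. Write $P(a;u)=\sum_{t=0}^nP_{n,t}\,u^{n-t}$. They showed that Faber's formula is equivalent to the vanishing of $P(a;1)$ at the non-negative integer points with $|a|=2g-3+n$. They also conjectured the value of each $P_{n,t}$ at these points \cite[Conjecture~5.7]{GKLS}, and proved it for $n\leq5$ and for $t\leq3$. Garcia-Failde and Zagier~\cite{GZ} then proved the vanishing of $P(a;1)$ directly for all $n$. Their theorem concerns $u=1$ and does not give the refinement.

Our first result computes $P(a;u)$ with no condition on $a$ or $u$. Define
\[
B_\pm\coloneqq\sum_{\substack{o_1,\dots,o_n>0\text{ odd}\\ o_1+\dots+o_n=2g-3+n\pm1}}\;\prod_{i=1}^n\binom{2a_i}{o_i}.
\]

\begin{Theorem}\label{thm:closed}
Let $n\geq2$ and $a\in\C^n$, and put $\chi=2(2g-3+n-|a|)$. Then
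\begin{equation}\label{eq:closed}
P(a;u)=(2g-1)!\,\frac{\partial^{n-2}}{\partial\sigma^{n-2}}
\left[(1-\sigma)^{\chi-1}\left(\frac{u^2B_-}{E^{2g}}-\frac{B_+}{E^{2g-2}}\right)\right]_{\sigma=0},
\end{equation}
where $E=1-(1-u)\sigma$. In particular,
\begin{equation}\label{eq:factor}
P(a;1)=(2g-1)!\,(B_--B_+)\prod_{j=1}^{n-2}(j-\chi).
\end{equation}
\end{Theorem}

\begin{Corollary}\label{cor:conj}
Conjecture~5.7 of \cite{GKLS} is true. That is, let $n\geq2$ and $a\in\Z_{\geq0}^n$ with $|a|=2g-3+n$, and put $A_n=(-1)^n(2g-4+n)!\,B_-$. Then, for $0\leq t\leq n$,
\begin{equation}\label{eq:conj}
P_{n,t}=(-1)^t\left[\left(\binom{n-1}{t}-\binom{n-1}{t-1}\right)(2g-3+n+t)+2(t-1)\binom{n-1}{t-1}\right]A_n .
\end{equation}
\end{Corollary}

\subsection{Beyond the top degree}

By \cite[Proposition~3.1]{GKLS}, the pushforwards of the half-spin relations to $\M_g$ determine the group $R^{g-2}(\M_g)$. We determine what they give in every degree, and with any number of marked points.

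Let $K^d$ be the degree $d$ part of the polynomial ring $\C[\psi_1,\dots,\psi_k,\kappa_1,\kappa_2,\dots]$. Forgetting the last $n$ points of $\Omega^{d+n}_{g,k+n}(b,a)$ and restricting to $\M_{g,k}$ gives an explicit element $H(b;a;1)\in K^d$, see Definition~\ref{def:H}. Let $\HS^d_{g,k}\subset K^d$ be the linear span of these elements, and let $\FZ^d_{g,k}\subset K^d$ be the linear span of the Faber--Zagier relations. Both spaces are defined over $\mathbb{Q}$.

\begin{Theorem}\label{thm:span}
For all $g\geq2$, $k\geq0$ and $d\geq0$, we have $\HS^d_{g,k}=\FZ^d_{g,k}$.
\end{Theorem}

No multiplication by tautological classes is needed, either before or after the pushforward. In particular, the half-spin relations span all relations in $R^*(\M_g)$ whenever the Faber--Zagier relations do. This is known for $g\leq23$ and $g=25$, see~\cite{Pi26}.

The closest earlier result is Janda's theorem~\cite{Ja18}. It says that all pole cancellations along the discriminant of a convergent, generically semisimple cohomological field theory, taken together, generate Pixton's relations under multiplication and pushforward. Applied to the $r$-spin theories, it accounts for the inclusion $\HS\subset\FZ$, cf.~\cite{PPZ19}. The new part of Theorem~\ref{thm:span} is the opposite inclusion. Janda's theorem does not give it, since the half-spin relations use only one special series of $r$-spin relations, at one non-integral value of~$r$. We do not address the corresponding question on the boundary of the moduli space.

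The refinement also has a counterpart in every degree. Keeping the parameter $u$ of~\eqref{eq:q} gives elements $H(b;a;u)\in K^d$, polynomial in $b\in\C^k$, $a\in\C^n$ and $u$. Put
\begin{equation}\label{eq:chi}
e\coloneqq g-1-d,\qquad \chi\coloneqq2\big(g-1+d+n-|a|-|b|\big).
\end{equation}
The number $\chi$ is the parameter called $x$ in \cite{GKLS,KLLS}. For $k=0$ and $d=g-2$ it is the number in Theorem~\ref{thm:closed}.

\begin{Theorem}\label{thm:refined}
Suppose that $\chi$ is an integer and $0\leq\chi<n-e$. If $\chi=0$, suppose also that all $a_i$ and $b_i$ are non-negative integers. Then the image of $H(b;a;u)$ in $(K^d/\FZ^d_{g,k})[u]$ is divisible by $(u-1)^{n-e-\chi}$.
\end{Theorem}

\subsection{Organization of the paper}

Section~\ref{sec:def} defines the two families of relations. Section~\ref{sec:comb}, which can be read on its own, proves Theorem~\ref{thm:closed} and Corollary~\ref{cor:conj}. In Section~\ref{sec:res} we express both families through formal Gaussian integrals. We prove Theorem~\ref{thm:refined} in Section~\ref{sec:refined} and Theorem~\ref{thm:span} in Section~\ref{sec:converse}. Appendix~\ref{app} contains the proof of an interpolation lemma.

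\section{Definition of the relations}\label{sec:def}

In this section we fix $g$, $k$, $d$ and write down both families as elements of $K^d$. We use the Arbarello--Cornalba $\kappa$-classes, so $\kappa_0=2g-2+k$.

For $m\in\Z_{\geq0}^k$ and $\delta\in\Z_{\geq0}^l$, let $\langle m\,|\,\delta\rangle$ be the usual expression for the pushforward of $\prod_i\psi_i^{m_i}\prod_j\psi_{k+j}^{\delta_j}$ from $\Mbar_{g,k+l}$ to $\Mbar_{g,k}$, restricted to $\M_{g,k}$. It is symmetric in the $\delta_j$. If they are all positive, then
\begin{equation}\label{eq:cycle}
\langle m\,|\,\delta\rangle=\prod_{i=1}^k\psi_i^{m_i}\sum_{\pi\in S_l}\;\prod_{c\text{ cycle of }\pi}\kappa_{\sum_{j\in c}(\delta_j-1)} .
\end{equation}
The other values are given by the string equation: $\langle m\,|\,\delta,0\rangle$ is the sum of the brackets obtained from $\langle m\,|\,\delta\rangle$ by lowering one positive entry of $m$ or $\delta$ by one. The brackets with $|m|+|\delta|=d+l$ span $K^d$.

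\begin{Definition}\label{def:H}
For $n\geq0$, $a\in\C^n$ and $b\in\C^k$, let
\begin{multline*}
H(b;a;u)\coloneqq\sum_{l=0}^n\frac{(-1)^l}{l!}
\sum_{\substack{J_1\sqcup\dots\sqcup J_k\sqcup I_1\sqcup\dots\sqcup I_l=\nn\\ I_1,\dots,I_l\neq\varnothing}}\;
\sum_{|m|+|\delta|=d+l}\langle m\,|\,\delta\rangle\\
\times\prod_{i=1}^kq_{m_i+|J_i|}(b_i+a_{[J_i]};u)\prod_{j=1}^lq_{\delta_j+|I_j|-1}(a_{[I_j]};u).
\end{multline*}
The space $\HS^d_{g,k}$ is spanned by the $H(b;a;1)$ with $n>e$, $\chi=0$ and all $a_i,b_i\in\Z_{\geq0}$.
\end{Definition}

\begin{Remark}
We recall why this is the pushforward of $\Omega^{d+n}_{g,k+n}(b,a)$. The condition $n>e$ says that $d+n\geq g$. In the proof of \cite[Proposition~3.1]{GKLS}, the half-spin relation on curves with rational tails is reduced, one tail at a time, to a sum over set partitions of the markings. A block with at least two elements and total primary field $\alpha$ becomes a single rational component, attached by an edge carrying
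\[
\sum_{m,j\geq0}(-1)^{j+1}(-4)^{-m-j-1}q_{m+j+1}(\alpha;1)\,\psi^m(\psi')^j ,
\]
with $\psi'$ on the rational side. A singleton becomes a leg carrying $\sum_m(-4)^{-m}q_m(\alpha;1)\psi^m$. Over $\M_{g,k}$, the first $k$ markings must lie in different blocks, and integration over the tail of a block $I$ selects $j=|I|-2$. The result is $(-1)^n(-4)^{-d-n}H(b;a;1)$. The proofs below use only Definition~\ref{def:H}.
\end{Remark}

For the second family, define the series
\[
C_0(\hbar)=\sum_{m\geq0}\frac{(6m)!}{(3m)!(2m)!}\hbar^m,\qquad
C_1(\hbar)=\sum_{m\geq0}\frac{6m+1}{6m-1}\frac{(6m)!}{(3m)!(2m)!}\hbar^m,
\]
and put $C_{j+3}=\hbar\,C_j$. An index of $C$ or of the variables $p_j$ below is never congruent to $2$ modulo~$3$. We write $\{\sum_m\alpha_m\hbar^m\}_\kappa=\sum_m\alpha_m\kappa_m$, and $[\,\cdot\,]_d$ denotes the component in $K^d$.

\begin{Definition}[\cite{PP,Pi12}]\label{def:FZ}
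For partitions $\mu$ and vectors $c\in\Z_{\geq0}^k$ with no entry congruent to $2$ modulo~$3$, define $R_{\mu,c}\in K^d$ by
\[
\sum_\mu R_{\mu,c}\prod_ip_{\mu_i}=\bigg[\exp\Big(-\Big\{\log\Big(C_0+\sum_{j\geq1}p_jC_j\Big)\Big\}_\kappa\Big)\prod_{i=1}^kC_{c_i}(\psi_i)\bigg]_d .
\]
The space $\FZ^d_{g,k}$ is spanned by the $R_{\mu,c}$ for which $g-1-3d+|\mu|+|c|$ is even and negative.
\end{Definition}

\begin{Example}
For $(g,k,d)=(2,1,1)$, the fields $b=1$, $a=2$ give $H(b;a;1)=15(\psi_1-\kappa_1)$. For $(g,k,d)=(5,0,2)$, the fields $a=(3,3,3)$ give $219240\,(5\kappa_1^2-72\kappa_2)$. In both cases this element spans $\FZ^d_{g,k}$.
\end{Example}

We will use the ring $\Lambda=\C[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^2,\dots,\epsilon_n^2)$. We put $\epsilon_I=\prod_{i\in I}\epsilon_i$, and $[\epsilon]$ denotes the coefficient of $\epsilon_1\cdots\epsilon_n$. Both $P$ and $H$ will be computed from the function
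\begin{equation}\label{eq:x}
x(z)=\frac{(z-1)^2}{2}-\sum_{i=1}^n\epsilon_iz^{2a_i},
\end{equation}
expanded at $z=1$.

\section{A closed formula for the combinatorial sum}\label{sec:comb}

In this section we prove Theorem~\ref{thm:closed}. The generating series, the use of Lagrange inversion and the idea of passing to a residue in two variables come from~\cite{GZ}, where $u=1$. The proof there ends with a symmetry argument for $\chi=0$. We replace it by a double integration by parts, which works for all $\chi$ and $u$.

\subsection{The generating series}

Put $N=2g-2$ and $Y(z)=(z-1)+\frac u2(z-1)^2$. Let $z(\zeta)\in\Lambda((\zeta))$ be the solution of $x(z)=\zeta^2/2$ that equals $1+\zeta$ modulo the $\epsilon_i$. Define
\[
z_\pm=z(\pm\zeta),\qquad S=\tfrac12\big(Y(z_+)-Y(z_-)\big).
\]

\begin{Lemma}\label{lem:lagrange}
We have $P(a;u)=(N-1)!\,[\epsilon]\Res_{\zeta=0}S^{-N}\zeta\,d\zeta$.
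\end{Lemma}

\begin{proof}
Lagrange inversion in the variable $\zeta^2/2$ gives
\[
Y(z(\zeta))=Y(1+\zeta)+\sum_{I\neq\varnothing}\epsilon_I\Big(\frac1\zeta\frac{d}{d\zeta}\Big)^{|I|-1}\frac{(1+u\zeta)(1+\zeta)^{2a_{[I]}}}{\zeta}.
\]
The odd part of this series is
\[
S=\zeta+\sum_{I\neq\varnothing}\epsilon_I\sum_{m\geq0}\frac{q_m(a_{[I]};u)}{(2m+1-2|I|)!!}\,\zeta^{2m+1-2|I|}.
\]
Expand $S^{-N}$ by the binomial theorem, and note that $(N-1)!\binom{-N}{l}=(-1)^l(2g-3+l)!/l!$. A term of $[\epsilon]S^{-N}$ with indices $m=d_1,\dots,d_l$ has degree $2\sum_j d_j-2n-N$ in $\zeta$. This degree is $-2$ exactly when $\sum_jd_j=g-2+n$, so we obtain~\eqref{eq:P}.
\end{proof}

\subsection{Evaluation of the residue}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
We now regard $z_+$ and $z_-$ as independent variables, and write
\[
z_\pm=\rho\,(1\pm\tau),\qquad\rho=(1-\sigma)^{-1}.
\]
We work in $\Lambda[[\sigma,\tau]][\sigma^{-1},\tau^{-1}]$. The residue of a two-form is its coefficient of $\sigma^{-1}\tau^{-1}d\sigma\wedge d\tau$; it vanishes on exact forms. Let $O_i(\tau)$ be the odd part of $(1+\tau)^{2a_i}$. Then
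\[
\Delta\coloneqq x(z_+)-x(z_-)=\Delta_0-\sum_i\epsilon_i\Delta_i,\qquad
\Delta_0=2\rho^2\sigma\tau,\qquad\Delta_i=2\rho^{2a_i}O_i(\tau).
\]
The series $\Delta/(2\rho^2\tau)$ lies in $\Lambda[[\sigma,\tau]]$ and equals $\sigma$ modulo the $\epsilon_i$. Hence $\Delta$ is $\tau\,(\sigma-\sigma_0(\tau))$ times a unit of $\Lambda[[\sigma,\tau]]$, where $\sigma_0\in\Lambda[[\tau]]$ is nilpotent.

The pair $(z(\zeta),z(-\zeta))$ satisfies $\Delta=0$, and its coordinate $\tau$ equals $\zeta$ modulo nilpotents. So it is the curve $\sigma=\sigma_0(\tau)$, up to a change of parameter that preserves residues. On this curve $\zeta\,d\zeta=dx(z_-)$. The form $S^{-N}dx(z_-)$ has no pole in $\sigma$, by the formula for $S$ below. Taking the residue in $\sigma$ first, we therefore get
\begin{equation}\label{eq:two}
\Res_{\zeta=0}\frac{\zeta\,d\zeta}{S^N}=\Res\frac{d\Delta}{\Delta}\wedge\frac{dx(z_-)}{S^N}
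=\Res\frac{x'(z_+)x'(z_-)}{\Delta}\,\frac{dz_+\wedge dz_-}{S^N}.
\end{equation}

Let $\partial_\pm=\partial/\partial z_\pm$. Since $\partial_+\partial_-\Delta=0$, we have $\partial_+\partial_-(\Delta\log\Delta)=-x'(z_+)x'(z_-)/\Delta$. For $n\geq2$, the coefficient
\[
\Theta\coloneqq[\epsilon](\Delta\log\Delta)=(n-2)!\,\frac{\Delta_1\cdots\Delta_n}{\Delta_0^{n-1}}
=2(n-2)!\,\frac{\rho^{2|a|-2n+2}}{(\sigma\tau)^{n-1}}\prod_iO_i(\tau)
\]
contains no logarithm. We may thus integrate by parts twice in~\eqref{eq:two}, and Lemma~\ref{lem:lagrange} gives
\begin{align*}
P(a;u)&=-(N-1)!\Res\Theta\,\partial_+\partial_-(S^{-N})\,dz_+\wedge dz_-\\
&=\frac{(N+1)!}{4}\Res\Theta\,\frac{Y'(z_+)Y'(z_-)}{S^{N+2}}\,dz_+\wedge dz_- .
\end{align*}
In the coordinates $\sigma,\tau$ we have
\[
S=\rho^2\tau E,\qquad Y'(z_\pm)=\rho\,(E\pm u\tau),\qquad dz_+\wedge dz_-=-2\rho^3\,d\sigma\wedge d\tau .
\]
The total exponent of $\rho$ is $2|a|-2n-2N+3=1-\chi$. Hence
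\[
P(a;u)=(N+1)!\,(n-2)!\,\big[\sigma^{n-2}\tau^{N+n}\big]\;(1-\sigma)^{\chi-1}\,\frac{u^2\tau^2-E^2}{E^{N+2}}\prod_iO_i(\tau).
\]
The coefficients of $\tau^{N+n-2}$ and $\tau^{N+n}$ in $\prod_iO_i$ are $B_-$ and $B_+$, which proves~\eqref{eq:closed}. For $u=1$ we have $E=1$, and \eqref{eq:factor} follows.
\end{proof}

\subsection{The refined identity and the integer zeros}

Suppose that the $a_i$ are non-negative integers, and take disjoint boxes with $2a_1,\dots,2a_n$ elements. Then $B_\pm$ counts the subsets of their union that have $2g-3+n\pm1$ elements and meet every box in an odd number of elements. If $|a|=2g-3+n$, passing to the complement shows that $B_-=B_+$. This symmetry already appears in \cite[Appendix~A]{GKLS}. By~\eqref{eq:factor}, it is equivalent to the main combinatorial identity of~\cite{GKLS}, which thus acquires an enumerative meaning.

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
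Here $\chi=0$ and $B_+=B_-$. Since $u^2-E^2=(u-1)(1-\sigma)(u+E)$, the bracket in~\eqref{eq:closed} equals $(u-1)\big(uE^{-2g}+E^{1-2g}\big)B_-$. Differentiating $n-2$ times gives
\[
P(a;u)=(u-1)^{n-1}\big((2g-3+n)\,u+2g-1\big)A_n .
\]
The coefficient of $u^{n-t}$ is $(-1)^t\big[(2g-3+n)\binom{n-1}{t}-(2g-1)\binom{n-1}{t-1}\big]A_n$. This agrees with~\eqref{eq:conj}, because $t\binom{n-1}{t}=(n-t)\binom{n-1}{t-1}$.
\end{proof}

We can also say exactly where the unrefined identity holds.

\begin{Corollary}
For positive integers $a_1,\dots,a_n$ with $n\geq2$, we have $P(a;1)=0$ if and only if $0\leq\chi\leq n-2$ or $|a|<g-2+n$.
\end{Corollary}

\begin{proof}
Write $\prod_iO_i=\tau^n\sum_{j=0}^L\beta_j\tau^{2j}$ with $L=|a|-n$, so that $B_-=\beta_{g-2}$ and $B_+=\beta_{g-1}$. We have $\beta_j=\beta_{L-j}>0$ for $0\leq j\leq L$. A zero of $O_i$ satisfies $|1+\tau|=|1-\tau|$, so the polynomial $\sum_j\beta_jX^j$ has only real zeros. By Newton's inequalities, the ratios $\beta_{j+1}/\beta_j$ decrease strictly. By the symmetry, such a ratio equals $1$ exactly when $2j+1=L$. So $B_-=B_+$ if and only if $L=2g-3$ or $L<g-2$. Now apply~\eqref{eq:factor}.
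\end{proof}

\section{Tautological relations as residues}\label{sec:res}

In this section we describe both families of relations through a single $K^d$-valued function $\Phi$ of a critical point. It is the one-vertex term of Givental's formula~\cite{Gi}, cf.~\cite{Ey}.

\subsection{Formal Gaussian integrals}

Let $x(y)$ be any function with a non-degenerate critical point, and let $x_j$ be its $j$-th derivative there. For a one-form $\alpha$, let
\[
\I[\alpha]=\frac{1}{\sqrt{2\pi\hbar}}\int \exp\Big(-\frac{x-x_0}{\hbar}\Big)\,\alpha
\]
be the formal power series in $\hbar$ given by Laplace's method. Apart from the sign of $x_2^{1/2}$, it does not depend on the coordinate, and it satisfies $\I[h\,dx]=\hbar\,\I[dh]$. Given functions $\gamma_0,\dots,\gamma_k$, with $\gamma_0$ non-zero at the critical point, put
\[
\Phi\coloneqq\bigg[\exp\big(-\{\log\I[\gamma_0\,dy]\}_\kappa\big)\prod_{i=1}^k\I[\gamma_0\gamma_i\,dy]\big|_{\hbar=\psi_i}\bigg]_d\in K^d .
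\]
Multiplying all the integrals by a constant multiplies $\Phi$ by its $(2-2g)$-th power. In particular, the sign of the square root does not matter.

Assign weight $j$ to $x_{j+2}/x_2$ and to the $j$-th derivative of a function $\gamma$. By Wick's formula, the coefficient of $\hbar^m$ in $\I[\gamma\,dy]$ is $x_2^{-m-1/2}$ times a polynomial of weight $2m$ in these quantities. Therefore
\begin{equation}\label{eq:shape}
\Phi=x_2^{\,e}\cdot\big(\text{a polynomial of weight $2d$ in }\gamma_0^{-1},\ x_{j+2}/x_2,\ \gamma_i^{(j)}\big),
\end{equation}
and $\Phi$ is linear in each of $\gamma_1,\dots,\gamma_k$.

\begin{Lemma}\label{lem:gen}
Let $x$ be the function~\eqref{eq:x}, let $\gamma_0\,dy=(1-u+uz)\,dz$, and let $\gamma_i=z^{2b_i}$ for $i\geq1$. At the critical point near $z=1$, we have $[\epsilon]\Phi=H(b;a;u)$.
\end{Lemma}

\begin{proof}
We work over $\Lambda$ and put $b_0=0$. Expanding at $z=1$, we find for $i=0,\dots,k$ that
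\[
\J_i\coloneqq\frac{1}{\sqrt{2\pi\hbar}}\int \exp(-x/\hbar)\,z^{2b_i}(1-u+uz)\,dz
=\sum_{I\subset\nn}\epsilon_I\sum_{m\geq0}q_m(b_i+a_{[I]};u)\,\hbar^{m-|I|}.
\]
Extend the brackets multilinearly to power series, with $\hbar^m$ standing for the entry $m$. Let $[\,\cdot\,]_+$ discard the negative powers of $\hbar$, and put
\[
Z(\J)=\sum_{l\geq0}\frac1{l!}\big\langle[\J_1]_+,\dots,[\J_k]_+\,\big|\,\underbrace{\mathcal T,\dots,\mathcal T}_{l}\big\rangle,\qquad \mathcal T=\hbar-[\hbar\J_0]_+ .
\]
The sum is finite, since $\mathcal T$ vanishes modulo the $\epsilon_i$. By Definition~\ref{def:H}, $H=[\epsilon][Z(\J)]_d$.

The variation $\J_i\mapsto\J_i/\hbar$ changes $[\J_i]_+$ by $[\J_i/\hbar]_+$ and $\mathcal T$ by $[\mathcal T/\hbar]_+-1$. The string equation says that the resulting variation of $Z$ is zero. So $Z$ does not change when all $\J_i$ are multiplied by $\exp(x_0/\hbar)$, where $x_0\in\Lambda$ is the nilpotent critical value. Gaussian integrals are invariant under nilpotent shifts, so this multiplication turns the $\J_i$ into the power series that occur in $\Phi$. For power series we have $\mathcal T=\hbar(1-\J_0)$. Then \eqref{eq:cycle} and the exponential formula give $Z=\exp(-\{\log\J_0\}_\kappa)\prod_i\J_i(\psi_i)$.
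\end{proof}

\subsection{The half-spin pencil}

From now on $y=z^2$, primes denote derivatives in $y$, and $\ell\colon K^d\to\C$ is a linear form. For a function $W$, consider the pencil
\[
x=W-Vz,\qquad V\in\C .
\]
A point $z\neq0$ is critical for exactly one member of the pencil, the one with $V=dW/dz=2zW'$. In this way $V$, the $x_j$ and $\Phi$ become functions of $z$. Explicitly,
\begin{equation}\label{eq:jets}
x_j=W^{(j)}-f_j\,y^{1-j}W',\qquad f_j\coloneqq\prod_{i=1}^{j-1}\Big(\frac12-i\Big),\qquad x_2=W''+\frac{W'}{2y}=\frac{1}{4z^2}\frac{d^2W}{dz^2}.
\end{equation}
Let $\phi_j$ be the coefficient of $\nu^j$ in $\ell(\Phi)$ for $\gamma_0=1+\nu/z$. For an integer $m$, define the one-form
\[
\omega_{m,j}\coloneqq\phi_j\,V^{m+j-1}\,dV .
\]
By~\eqref{eq:shape}, it is homogeneous of degree $e+m+j$ in $W$.

\begin{Proposition}\label{prop:contour}
Let all $2a_i$ and $2b_i$ be integers. Take $W=z^2/2-\sum_i\epsilon_iz^{2a_i}$ with small $\epsilon_i\in\C$, and $\gamma_i=z^{2b_i}$ for $i\geq1$. Then, with $u=1/(1+\nu)$,
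\[
\sum_{j\geq0}\nu^j\,[\epsilon]\frac1{2\pi\mathrm i}\oint_{|z|=1}\omega_{m,j}=
\begin{cases}(u/2)^{2g-2}\,\ell\big(H(b;a;u)\big)&\text{if }m=\chi,\\0&\text{otherwise.}\end{cases}
\]
\end{Proposition}

\begin{proof}
The function $V=z+O(\epsilon)$ is a coordinate near the unit circle. Give $z$ and $V$ degree $1$, and $\epsilon_i$ degree $2-2a_i$. By~\eqref{eq:shape}, $V^j\phi_j$ has degree $2|b|-2e-4d$. So its coefficient $[\epsilon]$, taken at fixed $V$, is a constant times $V^{-\chi}$. The integral equals this constant if $m=\chi$, and zero otherwise. To find the constants, set $V=1$. Then $x$ is the function~\eqref{eq:x} up to an additive constant, and $(1+\nu/z)\,dy=\frac2u(1-u+uz)\,dz$. Lemma~\ref{lem:gen} concludes the proof.
\end{proof}

\subsection{Folds and the Faber--Zagier relations}

A \emph{fold} is a holomorphic germ $x(y,t)$ at a point $(y_*,0)$ where $\partial_yx=\partial_y^2x=0$, $\partial_y^3x\neq0$ and $\partial_t\partial_yx\neq0$. Let $\gamma_0,\dots,\gamma_k$ be germs at $y_*$ with $\gamma_0(y_*)\neq0$. For small $t\neq0$ there are two critical points, and $\tr\Phi$ denotes the sum of the values of $\Phi$ at them.

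The next proposition is a form, on smooth curves, of the pole cancellation principle of \cite{PPZ15,Ja18}. For the role of the Airy integral, see~\cite{BJP}. We give a proof because we need a statement about linear spans.

\begin{Proposition}\label{prop:fold}
\leavevmode
\begin{enumerate}
\item[$i)$] If $\ell$ vanishes on $\FZ^d_{g,k}$, then $\ell(\tr\Phi)$ is holomorphic at $t=0$, for every fold and all $\gamma_i$.
\item[$ii)$] Otherwise, there are germs $x^*,\gamma_1,\dots,\gamma_k$ at $y=1$, with $dx^*$ vanishing to order exactly two, such that for $\gamma_0=1$ and every fold with $x(y,0)=x^*(y)$, the function $\ell(\tr\Phi)$ has a pole at $t=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By the normal form of Chester, Friedman and Ursell~\cite{CFU}, any coordinate in which $x(y,0)-x(y_*,0)=\xi^3/3$ extends to a coordinate $\xi(y,t)$ in which $x=\xi^3/3-s^2\xi$, up to a function of $t$. Here $s^2$ is a holomorphic function of $t$, with a simple zero at $t=0$ because $\partial_t\partial_yx\neq0$. At the critical point $\xi=s$, Wick's formula gives
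\[
\I[d\xi]=(2s)^{-1/2}\,C_0\Big(\frac{\hbar}{576s^3}\Big),\qquad
\I[\xi\,d\xi]=-s\,(2s)^{-1/2}\,C_1\Big(\frac{\hbar}{576s^3}\Big).
\]
Any germ $h(\xi,t)$ can be written as $\alpha(t)+\beta(t)\xi+(\xi^2-s^2)\tilde h$, and $\I[(\xi^2-s^2)\tilde h\,d\xi]=\hbar\,\I[d\tilde h]$. Iterating this, we obtain
\[
\I[h\,d\xi]=(2s)^{-1/2}\sum_{j\geq0}p_j(h)\,s^j\,C_j\Big(\frac{\hbar}{576s^3}\Big),
\]
where the $p_j(h)$ are holomorphic in $t$. At $t=0$, one step of the iteration replaces $\xi^j$ by $(j-2)\hbar\,\xi^{j-3}$ for $j\geq2$. So $p_j(h)|_{t=0}$ is a non-zero constant times the coefficient of $\xi^j$ in $h(\xi,0)$.

Write $\gamma_0\,dy=h_0\,d\xi$ and $h_i=\gamma_ih_0$. By Definition~\ref{def:FZ}, the value of $\Phi$ at $\xi=s$ is
\[
\frac{2^{g-1}}{576^{d}\,p_0(h_0)^{2g-2+k}}\sum_{\mu,c}s^{g-1-3d+|\mu|+|c|}\,R_{\mu,c}\prod_i\frac{p_{\mu_i}(h_0)}{p_0(h_0)}\prod_{i=1}^kp_{c_i}(h_i).
\]
The value at the other critical point is obtained by $s\mapsto-s$, which fixes the $p_j$. So only even exponents of $s$ survive in the trace, and the negative ones are attached to the Faber--Zagier relations. This proves~$i)$.

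For $ii)$, take the smallest even exponent for which some $\ell(R_{\mu,c})$ is non-zero. It is negative. The coefficient of this power of $s$ in $\ell(\tr\Phi)$ is a non-zero polynomial in the Taylor coefficients of the $h_i(\xi,0)$, if we normalize $h_0(0,0)=1$. Choose polynomials $h_i(\xi)$ at which it does not vanish, and put $y=1+\int_0^\xi h_0\,d\xi$, $x^*=\xi^3/3$ and $\gamma_i=h_i/h_0$.
\end{proof}

At a simple zero $z_*\neq0$ of $x_2$, the half-spin pencil is a fold with parameter $t=V-V_*$, where $V_*=V(z_*)$. The map $z\mapsto V$ is locally a double cover, so
\begin{equation}\label{eq:trace}
\Res_{z=z_*}\omega_{m,j}=\Res_{t=0}\,(\tr\phi_j)\,(V_*+t)^{m+j-1}\,dt .
\end{equation}

\section{The refinement in all degrees}\label{sec:refined}

In this section we prove Theorem~\ref{thm:refined} by the residue theorem. The case $m=j=0$ plays a special role here and in the next section. We write $\phi=\phi_0$ and
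\begin{equation}\label{eq:omega}
\omega\coloneqq\omega_{0,0}=\phi\,\frac{dV}{V}=\frac{x_2\,\phi}{W'}\,dy .
\end{equation}
If $W=\sum_{i\geq0}w_iy^i$ and the $\gamma_i$ are polynomials in $y$, then $\omega$ is a rational form in $y$. For $w_1\neq0$, put
\[
\R(W,\gamma)\coloneqq\Res_{y=0}\omega .
\]
This is a polynomial in $w_1^{-1}$ and finitely many coefficients of $W$ and the $\gamma_i$. When $W$ has bounded degree and is close to $y/2$, the only pole of $\omega$ in the closed unit disc is $y=0$. Hence
\begin{equation}\label{eq:R}
\frac1{2\pi\mathrm i}\oint_{|z|=1}\omega=2\,\R(W,\gamma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Let $\ell$ vanish on $\FZ^d_{g,k}$. Half-integral points are Zariski dense in the hyperplane on which $\chi$ takes a given integer value, so we may assume that all $2a_i$ and $2b_i$ are integers. By Proposition~\ref{prop:contour}, we have to show that $[\epsilon]\oint\omega_{\chi,j}=0$ whenever $e+\chi+j<n$. The integral is homogeneous of degree $e+\chi+j$ in $W$. So it is enough to prove that it is a polynomial in the coefficients of $W$.

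\emph{Case $\chi+j\geq1$.} Let $W$ range over the Laurent polynomials in $z$ with exponents between $-L$ and $L$, for a large $L$. By \eqref{eq:shape} and~\eqref{eq:jets}, $\omega_{\chi,j}$ has poles only at $0$, at $\infty$ and at the zeros of $x_2$. For generic $W$ the zeros of $x_2$ in $\C^*$ are simple, and the residues there vanish by \eqref{eq:trace} and Proposition~\ref{prop:fold}. Thus
\[
\frac1{2\pi\mathrm i}\oint_{|z|=1}\omega_{\chi,j}=\Res_{z=0}\omega_{\chi,j}=-\Res_{z=\infty}\omega_{\chi,j}.
\]
Both residues are rational functions of $W$. The denominator of the first is a power of the coefficient of $z^{-L}$, and that of the second is a power of the coefficient of $z^L$. So both are polynomials.

\emph{Case $\chi=j=0$.} Now $W$ and the $\gamma_i$ are polynomials in $y$. By~\eqref{eq:R}, it suffices to show that $\R$ stays bounded as $w_1\to0$, when the other coefficients are fixed and $w_2\neq0$. Away from $y=0$, the poles of $\omega$ are zeros of
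\[
W'=w_1+2w_2y+\cdots\qquad\text{or of}\qquad 2y\,x_2=w_1+6w_2y+\cdots .
\]
Fix a small circle around $y=0$. The integral of $\omega$ over it is bounded as $w_1\to0$. For small $w_1\neq0$, the possible poles inside it are three distinct points: $0$, a simple zero $y_1\sim-w_1/(2w_2)$ of $W'$, and a simple zero $y_2\sim-w_1/(6w_2)$ of $x_2$.

At $y_2$ we have $V\neq0$, so the residue vanishes by \eqref{eq:trace} and Proposition~\ref{prop:fold}. At $y_1$ the residue is the value of $\phi$ at $x_j=W^{(j)}(y_1)$. It is bounded, because $W''(y_1)\to2w_2\neq0$. So the remaining residue $\R$ is bounded too.
\end{proof}

Taking $\chi=0$ and $u=1$ in Theorem~\ref{thm:refined}, we get $\HS^d_{g,k}\subset\FZ^d_{g,k}$.

\section{Faber--Zagier relations from half-spin relations}\label{sec:converse}

In this section we prove the opposite inclusion. We fix a linear form $\ell$ that vanishes on $\HS^d_{g,k}$, and we show that it vanishes on $\FZ^d_{g,k}$.

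\subsection{Degrees $d\geq g$}\label{sec:high}

Here $e<0$, so every $n\geq0$ is allowed, and the triangularity argument of~\cite{KLLS} shows that $\ell=0$. Indeed, suppose that $\ell$ kills the brackets with $l<n$. Write $\langle v\rangle$ for the bracket with entries $v=(m,\delta)\in\Z_{\geq0}^{k+n}$. Given $v^0$ with $|v^0|=d+n$, take the fields $(b,a)=\alpha\coloneqq v^0+(g-1,0,\dots,0)$. We obtain
\[
\sum_{|v|=d+n}\ell(\langle v\rangle)\prod_{i=1}^{k+n}q_{v_i}(\alpha_i;1)=0 .
\]
The product is non-zero exactly when $v_i\leq\alpha_i$ for all $i$. This holds for $v=v^0$, and otherwise it forces $v_1>v_1^0$. By descending induction on $v_1^0$, and then by induction on $n$, the form $\ell$ kills all brackets.

\subsection{Moving the branch point}

From now on $d\leq g-1$, so $e\geq0$. By Proposition~\ref{prop:contour} and~\eqref{eq:R}, all partial derivatives of $\R$ of order greater than $e$ in the coefficients of $W$ vanish at $W=y/2$. Therefore
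\begin{equation}\label{eq:hyp}
\R(W,\gamma)\text{ contains no negative powers of }w_1 .
\end{equation}

We want to deduce that $\omega$ has no residues at folds. The difficulty is that $\omega$ has two denominators, $x_2$ and $W'$. We remove the second one by differentiating in the position of the branch point. Let $\omega^\eta$ be the form~\eqref{eq:omega} for the pencil $W-V(y-\eta)^{1/2}$. It is given by the same expression $x_2\phi\,dy/W'$, now with
\[
x_j=W^{(j)}-f_j\,(y-\eta)^{1-j}W' .
\]

\begin{Proposition}\label{prop:dot}
For any germs $W,\gamma_1,\dots,\gamma_k$ at a point $y_*\neq\eta$ where $x_2$ has a simple zero, we have $\Res_{y=y_*}\partial_\eta\omega^\eta=0$.
\end{Proposition}

The proof uses a lemma on differential polynomials. Let $\theta=y\,d/dy$, and consider variables $U_r$ and $\Gamma_{i,r}$, $r\geq0$, which stand for $\theta^rU$ and $\theta^r\gamma_i$. Let $\mathcal A$ be the space of polynomials in these variables and $U_0^{-1}$ that are homogeneous of degree $e$ in $U$ and linear in each of $\gamma_1,\dots,\gamma_k$. The \emph{order} of a monomial is the sum of the indices $r$ of its factors.

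\begin{Lemma}\label{lem:interp}
Let $T\in\mathcal A$ have order at most $M$. Substitute generic power series in $y$ for $U$ and the $\gamma_i$, and suppose that the coefficient of $y^M$ in $T$ contains no negative powers of $U(0)$. Then $T=T_0+(\theta-M)T_1$, where $T_0,T_1\in\mathcal A$ and $T_0$ contains no negative powers of $U_0$.
\end{Lemma}

We prove this lemma in Appendix~\ref{app}.

\begin{proof}[Proof of Proposition~\ref{prop:dot}]
After a translation we may assume that $\eta=0$. Each $\partial_\eta x_j$ is divisible by $W'$, so
\[
\dot\omega\coloneqq\partial_\eta\omega^\eta\big|_{\eta=0}=-\sum_{j\geq2}(j-1)f_j\,y^{-j}\,\frac{\partial(x_2\phi)}{\partial x_j}\,dy .
\]
Put $U=2y\,x_2=W'+2yW''$. From~\eqref{eq:jets} we get $x_{j+1}=x_j'+f_jy^{1-j}x_2$. Hence $y^{j+1}x_{j+2}$ is a linear combination of $U_0,\dots,U_j$ with constant coefficients. Likewise, $y^j\gamma_i^{(j)}$ is a combination of $\Gamma_{i,0},\dots,\Gamma_{i,j}$. By~\eqref{eq:shape}, $\partial(x_2\phi)/\partial x_j$ is $x_2^{\,e}$ times a polynomial of weight $2d+2-j$. It follows that
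\[
\dot\omega=y^{-M}\,T\,\frac{dy}{y},\qquad M=e+2d+1=g+d,
\]
where $T\in\mathcal A$ has order at most $2d\leq M$.

Suppose first that $W$ and the $\gamma_i$ are polynomials, with $w_1\neq0$. We have
\[
\Res_{y=\eta}\omega^\eta=\R\big(W(\cdot+\eta),\gamma(\cdot+\eta)\big),
\]
and for small $\eta$ this residue is an integral over a fixed circle. Differentiate at $\eta=0$ and use~\eqref{eq:hyp}. We find that $\Res_{y=0}\dot\omega=[y^M]T$ contains no negative powers of $w_1$. Now $U=\sum_{i\geq1}i(2i-1)w_iy^{i-1}$ is an arbitrary polynomial with $U(0)=w_1$. So Lemma~\ref{lem:interp} applies, and gives
\[
\dot\omega=y^{-M-1}T_0\,dy+d\big(y^{-M}T_1\big).
\]
This is a formal identity in $y$ and the derivatives of $U$ and the $\gamma_i$, so it also holds for germs at $y_*\neq0$. There the first term is holomorphic and the second is exact.
\end{proof}

\subsection{The residue at a fold}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
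By Sections~\ref{sec:refined} and~\ref{sec:high}, it remains to show that $\ell$ vanishes on $\FZ^d_{g,k}$ when $d\leq g-1$.

Let $W,\gamma_1,\dots,\gamma_k$ be germs at a point $y_*$ where $W'$, $W''$ and $W'W'''-3(W'')^2$ are non-zero. Place the branch point at
\[
\eta(y_*)=y_*+\frac{W'(y_*)}{2W''(y_*)} .
\]
Then $x_2=W''+W'/(2(y-\eta))$ vanishes at $y_*$, and its derivative there is $W'''-3(W'')^2/W'\neq0$. Put
\[
G\coloneqq\Res_{y=y_*}\omega^{\eta(y_*)} .
\]
This is a universal rational function of finitely many derivatives of $W$ and the $\gamma_i$ at $y_*$, regular under our assumptions. By translation invariance, it does not depend explicitly on $y_*$.

Now move $y_*$ and keep the functions fixed. The residue is an integral over a fixed small circle, so Proposition~\ref{prop:dot} gives
\[
\frac{dG}{dy_*}=\frac{d\eta}{dy_*}\Res_{y=y_*}\partial_\eta\omega^\eta=0 .
\]
A rational function of the derivatives whose total derivative vanishes is constant. Indeed, if $W^{(j)}$ were the highest derivative of $W$ on which $G$ depends, then $W^{(j+1)}$ would occur in $dG/dy_*$ with the non-zero coefficient $\partial G/\partial W^{(j)}$. The same applies to the $\gamma_i$. So $G$ does not depend on $W$ or the $\gamma_i$.

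Suppose that $\ell$ does not vanish on $\FZ^d_{g,k}$, and take the germs $x^*,\gamma_1,\dots,\gamma_k$ at $y_*=1$ from Proposition~\ref{prop:fold}~$ii)$. For $V_*\neq0$, let $W=x^*+V_*y^{1/2}$. At $y=1$ we have
\[
W'=\frac{V_*}2,\qquad W''=-\frac{V_*}4,\qquad W'''-\frac{3(W'')^2}{W'}=(x^*)'''\neq0 .
\]
So our assumptions hold, and $\eta(1)=0$. The pencil is the fold $x^*-t\,y^{1/2}$, which does not depend on $V_*$. By~\eqref{eq:trace},
\[
G=\Res_{t=0}\frac{(\tr\phi)\,dt}{V_*+t}=\sum_{i\geq1}(-1)^{i-1}\,V_*^{-i}\,[t^{-i}]\tr\phi .
\]
Since $G$ does not depend on $V_*$, the function $\tr\phi=\ell(\tr\Phi)$ has no pole at $t=0$. This contradicts the choice of the germs.
\end{proof}

\appendix

\section{Proof of the interpolation lemma}\label{app}

We use the standard symbolic representation of differential polynomials, which goes back to Gelfand and Dikii, and the following classical fact. If a polynomial of degree at most $L$ vanishes at all $v\in\Z_{\geq0}^p$ with $|v|=L$, then it is divisible by $|v|-L$. To see this, eliminate $v_p$ and expand in the basis $\prod_{i<p}\binom{v_i}{m_i}$, $|m|\leq L$. The matrix of values of this basis at the given points is unitriangular.

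\begin{proof}[Proof of Lemma~\ref{lem:interp}]
Write $T=\sum_{n=0}^MU_0^{e-n}T^{(n)}$, where $T^{(n)}$ does not contain $U_0$ and has degree $n$ in $U_1,U_2,\dots$. The terms with $n\leq e$ can be moved to $T_0$ without affecting the hypothesis. So let $n>e$ be the smallest index with $T^{(n)}\neq0$.

The series $\theta^rU$ with $r\geq1$ do not involve $U(0)$. A negative power $U^{-j}$ equals $U(0)^{-j}$ plus lower powers of $U(0)$. So the coefficient of $U(0)^{e-n}$ in $[y^M]T$ is $[y^M]T^{(n)}$, which must therefore vanish identically.

Define the symbol of a monomial by
\[
U_{r_1}\cdots U_{r_n}\prod_{i=1}^k\Gamma_{i,s_i}\longmapsto\sum_{\pi\in S_n}\alpha_{\pi(1)}^{r_1-1}\cdots\alpha_{\pi(n)}^{r_n-1}\prod_{i=1}^k\beta_i^{s_i},\qquad r_1,\dots,r_n\geq1 .
\]
This extends to a linear bijection onto the polynomials in $\alpha,\beta$ that are symmetric in $\alpha$, and it turns $\theta$ into multiplication by $|\alpha|+|\beta|$. The symbol $F$ of $T^{(n)}$ has degree at most $M-n$.

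Substitute $U=1+\sum_j\epsilon_jy^{\alpha_j}$ and $\gamma_i=y^{\beta_i}$. Then $[\epsilon]T^{(n)}=\alpha_1\cdots\alpha_n\,F(\alpha,\beta)\,y^{|\alpha|+|\beta|}$. Hence $F$ vanishes at all integer points with $\alpha_j\geq1$, $\beta_i\geq0$ and $|\alpha|+|\beta|=M$. By the fact above, with $L=M-n$, it is divisible by $|\alpha|+|\beta|-M$. The quotient is symmetric in $\alpha$. So $T^{(n)}=(\theta-M)X$, where $X$ does not contain $U_0$, has degree $n$ in $U_1,U_2,\dots$, and has order at most $M-1$.

Subtract from $T$ the element
\[
(\theta-M)\big(U_0^{e-n}X\big)=U_0^{e-n}\,T^{(n)}+(e-n)\,U_0^{e-n-1}U_1X .
\]
It has order at most $M$, and its coefficient of $y^M$ is zero. So the hypotheses are preserved, while the smallest index $n$ increases. Since $n$ cannot exceed $M$, we reach zero after finitely many steps.
\end{proof}

\end{document}
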